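\documentclass[11pt]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\integers}{{\mathbb Z}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cok}{\operatorname{coker}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calv}{{\mathcal V}}
\newcommand{\arrows}{\rightrightarrows}
\newcommand{\wedgetop}{{\textstyle\bigwedge^{\rm top}}}

\begin{document}

\title{{\bf The volume of a stack without linearization}\thanks{MSC Subject
Classification: 58H05 (Primary), 22A22 (Secondary). Keywords: Lie groupoid,
differentiable stack, invariant function, Morita equivalence.}}
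\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weinstein proved that the volume of a compact Lie groupoid, computed from an
invariant section of a natural line bundle, is an integral over the orbit
space and depends only on the associated stack. We give a proof which uses
no linearization theorem, no slice theorem, and no theory of orbit types. We
show that the singular orbits are negligible by differentiating twice the
average of a square. Morita invariance follows by integrating one density
on a bibundle in two different orders.
\end{abstract}

\section{Introduction}

Baez and Dolan \cite{BD} count the points of a finite groupoid by giving each
orbit $\calo$ the weight $1/\#(G_\calo)$, where $G_\calo$ is the isotropy
group at any of its points. Weinstein \cite{W} found the counterpart of this
count for a compact Lie groupoid $G\arrows G_0$ with Lie algebroid $A$. It
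depends on an invariant section $\lambda$ of the line bundle $Q_A$ of
\cite{ELW}. One may write $\lambda$ as a quotient $a^{-1}b$ of volume elements
on $A$ and on $G_0$, or as a quotient $\alpha^{-1}\beta$ of volume elements
on the isotropy groups and on the orbit space. The main theorem of \cite{W}
(Theorem 3.2 there) says that\footnote{The letters $\alpha$ and $\beta$ are
interchanged in the formula displayed in that theorem. We give them the roles
which they have in its hypotheses and its proof.}
\begin{equation}\label{eq:main}
\int_{y\in G_0}\Big(\int_{r^{-1}(y)}a_r\Big)^{-1}b
=\int_{\calo\in G_0/G}\vol_\alpha(G_\calo)^{-1}\beta ,
\end{equation}
and that this number depends only on $\lambda$ and on the stack $G_0//G$.
The integral on the right is, by definition, taken over the strongly regular
part of $G_0/G$, where the orbits are the fibres of a fibration.

The hard step is to show that the strongly regular part has full measure in
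$G_0$. In \cite{W}, this is deduced from the slice theorem for groupoids
\cite{Wlin}, Zung's linearization theorem \cite{Z}, and the principal orbit
theorem for compact group actions. Linearization has since received simpler
proofs \cite{CS,dHF}, and it has been used to stratify the orbit space
\cite{PPT1,CM2}.

The closest later work on the volume itself is that of Crainic and Mestre
\cite{CM1}. They develop a Morita invariant theory of transverse measures for
arbitrary Lie groupoids. In the proper case, they identify these with Radon
measures on $G_0/G$ and recover Weinstein's formulas from an integration
formula of Weyl type. To express such a Radon measure as an integral over
the strongly regular part, though, one must still know that the other orbits
carry no mass. The earlier proofs of this fact which we know all pass through
linearization.

Our purpose is to prove the whole theorem from the implicit function theorem,
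Ehresmann's theorem, and Fubini's theorem. Instead of classifying the orbits,
we look at the invariant functions. Where their differentials span the
conormal space to the orbit, they serve as coordinates on the orbit space.
Where they do not, there is a direction transverse to the orbit in which all
invariant functions have first derivative zero. Averaging a square produces
an invariant function whose {\em second} derivative in this direction is
positive, and the zero set of its first derivative is then a hypersurface.
Countably many such hypersurfaces cover all the bad points. Morita invariance
is simpler still, since the two volumes to be compared are the two iterated
integrals of a single density.

Several ingredients are borrowed. Once the singular set has been disposed of,
our derivation of (\ref{eq:main}) is the Fubini computation of \cite{W}. The
space of differentials of invariant functions was determined for proper group
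actions by Ortega and Ratiu \cite{OR}, by means of the slice theorem.
Averaged potential functions of a kind similar to ours appear in \cite{Wav}.
The integration over a bibundle is a symmetric form of the familiar exchange
of two cutoff functions; see \cite{Tu,PPT2,CM1} for that technique. We have
not found elsewhere the argument of Lemma \ref{lem:square} and Proposition
\ref{prop:null}, which takes the place of the three structure theorems.

\section{Definitions and the finite case}\label{sec:def}

Manifolds are Hausdorff, second countable, and without boundary, and their
components may differ in dimension. All functions and sections are smooth.
As in \cite{W}, the structure maps of a groupoid are called $l$ and $r$, and
$gh$ is defined when $r(g)=l(h)$. The Lie algebroid $A$ is $\ker Tr$ along the
units, and its anchor $\rho$ is the restriction of $Tl$. Right translation
identifies $\ker T_gr$ with $A_{l(g)}$, and $Tl$ on this space with $\rho$.
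Throughout the paper, $G$ is compact.

Besides the implicit function theorem, we use three textbook facts.
\begin{itemize}
\item A proper submersion is a locally trivial fibration (Ehresmann). In
particular, integration along its fibres preserves smoothness.
\item The fibre integral of an integrable density under such a map is
integrable and has the same total integral (Fubini).
\item The isotropy group $G_y$ is a Lie group, the orbit $\calo$ through $y$
is an immersed submanifold, and $l:r^{-1}(y)\to\calo$ is a principal
$G_y$-bundle \cite[Theorem 5.4]{MM}. Thus $G_y$ has Lie algebra $\ker\rho_y$,
and $T_y\calo=\rho(A_y)$. For us $\calo$ is compact, and so it is closed and
embedded.
\end{itemize}

We work with densities, not necessarily positive, so that no orientations are
needed. (Forms are treated in Remark \ref{rmk:forms}.) A density on a subspace
and one on the quotient have a product, which is a density on the whole
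space. We write $Q_A$ for the bundle $|\wedgetop A|\otimes|\wedgetop T^*G_0|$.
Its elements at $x$ are the quotients $a^{-1}b$, where $a\neq0$ is a density
on $A_x$ and $b$ is one on $T_xG_0$. Given a density $\alpha\neq0$ on
$\ker\rho_x$, there are unique densities $\omega$ on $\rho(A_x)$ and $\beta$
on $\cok\rho_x$ such that
\begin{equation}\label{eq:factor}
a=\alpha\omega,\qquad b=\omega\beta .
\end{equation}
The rule $a^{-1}b\mapsto\alpha^{-1}\beta$ is the natural isomorphism
\begin{equation}\label{eq:iso}
(Q_A)_x\approx|\wedgetop\ker\rho_x|\otimes|\wedgetop(\cok\rho_x)^*| .
\end{equation}

An arrow $g$ gives an isomorphism $\Ad_g:\ker\rho_{r(g)}\to\ker\rho_{l(g)}$ by
conjugation, as well as an isomorphism
\begin{equation}\label{eq:normal}
n_g:\cok\rho_{r(g)}\to\cok\rho_{l(g)},\qquad
[Tr(\xi)]\mapsto[Tl(\xi)]\quad(\xi\in T_gG).
\end{equation}
Through (\ref{eq:iso}), these define an isomorphism
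$j_g:(Q_A)_{r(g)}\to(Q_A)_{l(g)}$. This is the action of $G$ on $Q_A$ used in
\cite{ELW,W}.\footnote{That action may also be described by letting a local
bisection through $g$ act on the complex $A\to TG_0$. The bisection induces
$\Ad_g$ on the kernel and $n_g$ on the cokernel, so the two descriptions
agree by the naturality of (\ref{eq:iso}).}

A density $a$ on $A$ extends by right translation to a density $a_r$ along
the $r$-fibres. For any function $u$ on $G_0$, the function
\begin{equation}\label{eq:average}
y\mapsto\int_{r^{-1}(y)}(u\circ l)\,a_r
\end{equation}
is smooth. It is also invariant (i.e.\ constant on orbits), since right
translations preserve both $l$ and $a_r$.

\begin{dfn}[Weinstein \cite{W}]\label{def:volume}
{\bf Volume data} for $G$ consist of a nowhere vanishing density $a$ on $A$
and a density $b$ on $G_0$ such that $\lambda=a^{-1}b$ is invariant and the
function $v(y)=\int_{r^{-1}(y)}a_r$ has no zeros.\footnote{The last
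condition is needed for the left side of (\ref{eq:main}) to make sense. It
is automatic when $a$ is positive.} The corresponding {\bf volume} is
$\int_{G_0}b/v$.
\end{dfn}

An {\bf equivalence} between $G$ and $G'$ is given by an invertible bibundle
$B$. This is a manifold with surjective submersions $l:B\to G_0$ and
$r:B\to G_0'$, a left $G$-action along $l$ which is principal on the
$r$-fibres, and a commuting right $G'$-action along $r$ which is principal on
the $l$-fibres. In particular, for each $p\in B$, the maps
\begin{equation}\label{eq:fibres}
\begin{aligned}
\{g\in G\mid r(g)=l(p)\}&\to r^{-1}(r(p))\subseteq B,&\quad g&\mapsto gp,\\
\{h\in G'\mid r(h)=r(p)\}&\to l^{-1}(l(p))\subseteq B,&\quad h&\mapsto ph^{-1}
\end{aligned}
\end{equation}
are diffeomorphisms.

The finite case shows how we will use $B$. Here the data $(a,b)$ and $(a',b')$
are functions, and $\lambda$ corresponds to $\lambda'$ when
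$\lambda\circ l=\lambda'\circ r$ on $B$. Clearing denominators, we get
\[
\sum_{p\in B}\frac{a'(r(p))\,b(l(p))}{v(l(p))\,v'(r(p))}
=\sum_{p\in B}\frac{a(l(p))\,b'(r(p))}{v(l(p))\,v'(r(p))}.
\]
By (\ref{eq:fibres}), the sum of $a'\circ r$ over an $l$-fibre is the constant
value of $v'\circ r$ on that fibre. The left side is therefore $\sum b/v$, and
in the same way the right side is $\sum b'/v'$. No orbit decomposition has
been used, and for this reason the argument will survive unchanged in
Section \ref{sec:morita}.

\section{The differentiable case}

Formula (\ref{eq:main}), on the other hand, is a statement about orbits, and
we must show that almost all of them are well behaved. This is false for
general Lie groupoids, as one sees from a flow on the line whose fixed points
form a Cantor set of positive measure. Compactness will enter through the
following lemma.

\begin{lemma}\label{lem:square}
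Let $\gamma$ be a curve in $G_0$ whose velocity at $x=\gamma(0)$ is not
tangent to the orbit $\calo$ through $x$. Then there is an invariant function
$f$ with $(f\circ\gamma)''(0)>0$.
\end{lemma}

\pf
Since $\calo$ is closed and embedded, there is a function $u$ on $G_0$ which
vanishes on $\calo$ and has $du(\gamma'(0))\neq0$. Choose a positive density
$a$ on $A$, and let $f$ be the invariant function obtained by applying
(\ref{eq:average}) to $u^2$. A local trivialization of $r$ gives a smooth
family of diffeomorphisms $\phi_t:r^{-1}(x)\to r^{-1}(\gamma(t))$, with
$\phi_0$ the identity. Writing $u_t=u\circ l\circ\phi_t$, we have
\[
f(\gamma(t))=\int_{r^{-1}(x)}u_t^2\;\phi_t^*a_r .
\]
Now $u_0=0$, because $l(r^{-1}(x))=\calo$. Hence
\[
(f\circ\gamma)''(0)=2\int_{r^{-1}(x)}\dot u_0^{\,2}\;a_r ,
\]
where the dot denotes $d/dt$. The velocity $\xi$ of $\phi_t(1_x)$ at $t=0$
satisfies $Tr(\xi)=\gamma'(0)$. It thus differs from the velocity of
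$1_{\gamma(t)}$ by an element of $A_x$, so that
$Tl(\xi)\in\gamma'(0)+T_x\calo$. It follows that
$\dot u_0(1_x)=du(\gamma'(0))\neq0$, and the integral is positive.
\qed

Let $W_x\subseteq T_x^*G_0$ be the space of differentials at $x$ of invariant
functions on $G_0$. These differentials annihilate $\rho(A_x)$, so
$W_x\subseteq(\cok\rho_x)^*$. We set
\[
\calv=\{x\in G_0\mid W_x=(\cok\rho_x)^*\}.
\]
An invariant function $f$ satisfies $f\circ l=f\circ r$, and so
$df_{l(g)}\circ n_g=df_{r(g)}$. The set $\calv$ is therefore invariant.

\begin{prop}\label{prop:null}
The complement of $\calv$ lies in a countable union of hypersurfaces. In
particular, it has measure zero.
\end{prop}

\pf
Let $Z_q$ be the set of $x\notin\calv$ with $\dim W_x=q$. By second
countability, it is enough to show that each $x\in Z_q$ has a neighborhood in
which $Z_q$ is contained in a hypersurface.

Take invariant functions $f_1,\dots,f_q$ whose differentials form a basis of
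$W_x$. Since $x\notin\calv$, they all annihilate some vector
$\xi\in T_xG_0$ outside $\rho(A_x)$. Complete the $f_i$ to local coordinates
$(f_1,\dots,f_q,t,\dots)$ in which $\partial/\partial t$ equals $\xi$ at $x$.
Lemma \ref{lem:square}, applied to the $t$-coordinate line through $x$, gives
an invariant function $f$ with $\partial^2f/\partial t^2>0$ at $x$.

If $y\in Z_q$ is in the coordinate domain, the $q$ independent covectors
$(df_i)_y$ must span $W_y$. Then $df_y$ is a linear combination of them, so
$\partial f/\partial t=0$ at $y$. By the implicit function theorem, the
equation $\partial f/\partial t=0$ defines a hypersurface near $x$.
\qed

Next we check that $\calv$ is the {\bf strongly regular set} of \cite{W}. The
projection $\pi:G_0\to G_0/G$ is open, since the saturation of an open set $U$
is $l(r^{-1}(U))$. The orbit relation $(l,r)(G)$ is compact, hence closed.
Thus $G_0/G$ is Hausdorff and second countable, and $\pi$ is proper.

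\begin{prop}\label{prop:fibration}
The set $\calv$ is open, $\calv/G$ is a manifold, and $\pi:\calv\to\calv/G$ is
a proper submersion with $\ker T\pi=\rho(A)$. Any invariant open set on which
$\pi$ is a submersion onto a manifold is contained in $\calv$.
\end{prop}

\pf
Given $x\in\calv$, take an invariant map $F=(f_1,\dots,f_q)$ whose components
have differentials forming a basis of $W_x$. Then $\ker T_xF=\rho(A_x)$.
Choose a neighborhood $U$ of $x$ on which $F$ is a submersion with connected
fibres and on which the rank of $\rho$ is at least its rank at $x$. Since
$\rho(A)\subseteq\ker TF$, a count of dimensions gives $\rho(A)=\ker TF$ on
$U$. Hence $U\subseteq\calv$.

Each orbit therefore meets each fibre of $F|_U$ in an open subset of the
fibre. As the fibres are connected and $F$ is invariant, two points of $U$
lie in the same orbit exactly when $F$ has the same value at both. The maps
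$\pi$ and $F|_U$ are open, so $F$ induces a homeomorphism from $\pi(U)$ to the
open set $F(U)\subseteq\reals^q$. The transition from this chart to another,
given by $\tilde F$, is the composition of $\tilde F$ with a local section of
$F|_U$, and so it is smooth. In these charts, $\pi$ is the submersion $F$.

Finally, suppose that $\pi$ is a submersion on an invariant open set $U'$.
Compactly supported functions on $U'/G$ pull back to invariant functions
which extend smoothly by zero to $G_0$. Their differentials span the conormal
spaces to the orbits in $U'$, so $U'\subseteq\calv$.
\qed

Over $\calv$, then, $\ker\rho$, $\rho(A)$, and $\cok\rho$ are vector bundles.
The last is the pull-back of $T(\calv/G)$, on which each $n_g$ acts as the
identity because $\pi\circ l=\pi\circ r$. An invariant density $\beta$ on
$\cok\rho$ is thus the same as a density on $\calv/G$. A nowhere vanishing
invariant density $\alpha$ on $\ker\rho$ gives a Haar density on each isotropy
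group. These are matched by conjugation, so their total mass
$\vol_\alpha(G_\calo)\neq0$ depends only on the orbit. As in \cite{W},
integration over $G_0/G$ means integration over $\calv/G$.

We can now state the theorem.

\begin{thm}[Weinstein \cite{W}]\label{thm:main}
Let $G\arrows G_0$ be a compact Lie groupoid with volume data $(a,b)$, and let
$\lambda=a^{-1}b$.
\begin{enumerate}
\item Let $\alpha$ and $\beta$ be any invariant densities on $\ker\rho$ and
$\cok\rho$ over $\calv$ such that $\alpha$ is nowhere vanishing and
$\alpha^{-1}\beta$ corresponds to $\lambda$ under {\rm(\ref{eq:iso})}. Then
{\rm(\ref{eq:main})} holds, and its right side converges absolutely.
\item An equivalence between $G$ and a compact Lie groupoid $G'$, with Lie
algebroid $A'$, induces a bijection between the invariant sections of $Q_A$
and those of $Q_{A'}$. If $(a',b')$ are volume data for $G'$ and $a'^{-1}b'$
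corresponds to $\lambda$, then
\[
\int_{G_0}b/v=\int_{G_0'}b'/v' .
\]
\item The volume depends on $a$ and $b$ only through $\lambda$.
\end{enumerate}
\end{thm}

\noindent{\bf Proof of part 1.}\ Over $\calv$, write $a=\alpha\omega$ and
$b=\omega\beta$ as in (\ref{eq:factor}), so that $\omega$ is a density along
the orbits. Let $y$ be a point of an orbit $\calo\subseteq\calv$. The fibre of
$l:r^{-1}(y)\to\calo$ over $x$ is a right translate of $G_x$. Along this
fibre, $a_r$ is the product of the translated Haar density with $\omega_x$.
Fubini's theorem gives
\[
v(y)=\vol_\alpha(G_\calo)\int_\calo\omega .
\]
The integral of $b/v=\omega\beta/v$ along the fibres of $\pi$ is therefore
$\vol_\alpha(G_\calo)^{-1}\beta$. The density $b/v$ is integrable because
$G_0$ is compact. By Proposition \ref{prop:null} and a second application of
Fubini's theorem,
\[
\int_{G_0}b/v=\int_{\calv}b/v=\int_{\calv/G}\vol_\alpha(G_\calo)^{-1}\beta ,
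\]
with absolute convergence.
\qed

Parts 2 and 3 will be proved in the next section.

\begin{rmk}
\upshape
The same proof applies if $\calv$ is replaced by any invariant open subset of
full measure. Also, densities $\alpha$ and $\beta$ as in the theorem always
exist. Indeed, since $\ker T\pi=\rho(A)$, the map $(l,r)$ is a proper
submersion from $G|_\calv$ to $\calv\times_{\calv/G}\calv$. Restricting to the
diagonal, we see that the isotropy groups form a smooth fibre bundle over
$\calv$. Their Haar densities of mass $1$ then give a smooth invariant
$\alpha$, and we may take $\beta=\alpha\lambda$.
\end{rmk}

\section{Morita invariance}\label{sec:morita}

This section is independent of Lemma \ref{lem:square} and the two
propositions which follow it. Let $B$ be an invertible bibundle between
compact groupoids $G$ and $G'$. Then $B$ is compact as well, since $B=CG'$
for any compact set $C\subseteq B$ with $l(C)=G_0$.

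A point $p\in B$ acts just as an arrow does (compare \cite{CM2}). The equation
$c_p(h)p=ph$ defines an isomorphism $c_p:G'_{r(p)}\to G_{l(p)}$, whose
derivative we call $\Ad_p$. Formula (\ref{eq:normal}), with $\xi\in T_pB$,
defines an isomorphism $n_p$ of cokernels. Through (\ref{eq:iso}), we obtain
\[
j_p:(Q_{A'})_{r(p)}\to(Q_A)_{l(p)},\qquad\text{with}\qquad
j_{gph}=j_g\,j_p\,j_h .
\]
The last identity holds for $c_p$ by associativity. It holds for $n_p$ because
the derivatives of the actions multiply tangent vectors with matching
projections.

It is not yet clear that $j_p$ is smooth in $p$, since the kernels and
cokernels may jump in dimension. To get a second description, we
differentiate the maps (\ref{eq:fibres}) at the units. This gives
identifications, smooth in $p$,
\[
A_{l(p)}\approx\ker T_pr,\qquad A'_{r(p)}\approx\ker T_pl ,
\]
under which the anchors $\rho$ and $\rho'$ become the restrictions of $Tl$ and
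$Tr$. Densities $a'$ on $A'$ and $b$ on $G_0$ thus have a product $a'b$, which
is a density on $B$. Likewise, $a$ and $b'$ have a product $ab'$.

\begin{lemma}\label{lem:cross}
We have $j_p(a'^{-1}b')=a^{-1}b$ if and only if $a'b=ab'$ on $T_pB$. In
particular, $j_p$ depends smoothly on $p$.
\end{lemma}

\pf
Choose a splitting
\[
T_pB=K\oplus P\oplus P'\oplus N,\qquad
\ker T_pr=K\oplus P,\qquad\ker T_pl=K\oplus P'.
\]
Then $T_{l(p)}G_0\approx P\oplus N$ and $T_{r(p)}G_0'\approx P'\oplus N$. The
two anchors have images $P$ and $P'$, and both have kernel $K$ and cokernel
$N$. The resulting identification of the cokernels is $n_p$. That of the
kernels is $-\Ad_p$, because $ph^{-1}=c_p(h^{-1})p$; the sign has no effect on
densities.

Fix a density $\alpha\neq0$ on $K$ and write, as in (\ref{eq:factor}),
\[
a=\alpha\omega,\quad b=\omega\beta,\qquad
a'=\alpha\omega',\quad b'=\omega'\beta'.
\]
The first condition in the lemma says that $\beta=\beta'$. The second says
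that $\alpha\omega'\omega\beta=\alpha\omega\omega'\beta'$, which is the same
thing. For smooth positive $a$ and $a'$, the equation $a'b=ab'$ determines $b$
smoothly in terms of $b'$ and $p$, and this proves the last assertion.
\qed

\noindent{\bf Proof of parts 2 and 3 of Theorem \ref{thm:main}.}\ Let
$\lambda'$ be an invariant section of $Q_{A'}$. The smooth map
$p\mapsto j_p\lambda'(r(p))$ is constant on the $l$-fibres, since these are
the $G'$-orbits in $B$ and $j_{ph}=j_pj_h$. As $l$ is a surjective submersion,
there is a unique smooth section $\lambda$ of $Q_A$ with
\[
\lambda(l(p))=j_p\lambda'(r(p))\qquad\text{for all }p\in B.
\]
It is invariant because $j_{gp}=j_gj_p$. The same construction with $j_p^{-1}$
recovers $\lambda'$ from $\lambda$, so we have the required
bijection.\footnote{It is the bijection of \cite{W}, since $j_p$ is the action
of $p$ as an arrow of the linking groupoid.}

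Now let $(a,b)$ and $(a',b')$ be volume data for corresponding sections. By
Lemma \ref{lem:cross},
\begin{equation}\label{eq:double}
\int_B\frac{a'b}{(v\circ l)(v'\circ r)}=\int_B\frac{ab'}{(v\circ l)(v'\circ r)} .
\end{equation}
The second map in (\ref{eq:fibres}) pulls $a'$ back to $a'_r$, since
$p(h_1h)^{-1}=(ph^{-1})h_1^{-1}$. The integral of $a'$ over the $l$-fibre
through $p$ is therefore $v'(r(p))$. Both factors in the denominator are
constant on this fibre, $v'$ being invariant. By Fubini's theorem, the left
side of (\ref{eq:double}) is $\int_{G_0}b/v$. In the same way, the first map
in (\ref{eq:fibres}) pulls $a$ back to $a_r$, and integration along the
$r$-fibres shows that the right side is $\int_{G_0'}b'/v'$. This proves
part 2.

Part 3 is the case $B=G'=G$, in which the bijection is the identity.
\qed

\begin{rmk}\label{rmk:forms}
\upshape
The theorem is stated in \cite{W} for forms on oriented manifolds, with
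densities indicated for the general case. For the integrals of forms to be
compared, the orientations of $A$, $G_0$, the isotropy groups, and $\calv/G$
must be compatible under (\ref{eq:iso}), and they must be respected by the
arrows and by the equivalence. (Reversing the orientation of $G_0$ alone would
change the sign of just one side of (\ref{eq:main}).) Such orientations turn
forms into densities, so the integral identities for forms are contained in
Theorem \ref{thm:main}.

The bijection of sections holds for forms without any orientations. To see
this, read (\ref{eq:factor}) as $a=\alpha\wedge\omega$ and
$b=\beta\wedge\omega$. Let $d,k,k',q$ be the dimensions of $K,P,P',N$. In the
proof of Lemma \ref{lem:cross}, the map $-\Ad_p$ now contributes the sign
$(-1)^d$, and the reordering of factors contributes $(-1)^{kk'+kq+k'q}$. The
condition in the lemma becomes
\[
a'\wedge b=(-1)^{nn'+n+m}\,a\wedge b',
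\]
where $n=k+q$ and $n'=k'+q$ are the dimensions of $G_0$ and $G_0'$, and
$m=d+k$ is the rank of $A$. This sign is locally constant, so $j_p$ is again
smooth, and the bijection is constructed as before.
\end{rmk}

\section{Transformation groupoids}

Let a compact group $H$ act on a compact manifold $X$, let $a$ come from a
Haar density on $H$, and let $b$ be an invariant density on $X$. Then $v$ is
constant, and the volume is $\vol_b(X)/\vol_a(H)$. Even here, the proof above
avoids the usual slices and induction over orbit types. Two actions on the
sphere show what the hypersurfaces of Proposition \ref{prop:null} look like.

\begin{ex}
\upshape
Let $SO(2)$ rotate the unit sphere in $\reals^3$ about the $x_3$-axis, and
take $a=|d\theta|$ and $b=|d\theta\,dx_3|$. The invariant function $x_3$ shows
that every point other than the poles lies in $\calv$. At a pole we have
$W_x=0$. Averaging the square of $u=x_1$ gives a positive multiple $f$ of
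$x_1^2+x_2^2$, and in the coordinates $(x_1,x_2)$ the equation
$\partial f/\partial x_1=0$ defines a meridian through the pole. With
$\alpha=1$ and $\beta=|dx_3|$, both sides of (\ref{eq:main}) are equal to $2$.

If instead $\integers_2$ acts by reversing the sign of $x_3$, the complement
of $\calv$ is the equator. The square of $u=x_3$ is already invariant, and the
hypersurface which it produces is the equator itself. The codimension in
Proposition \ref{prop:null} is therefore the best possible.
\end{ex}

\end{document}
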